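\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tot}{\operatorname{Tot}}

\title{Araki--Kudo operations in the homology spectral sequence\\ from a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short construction of the vertical and horizontal operations in the mod 2 homology spectral sequence of a cosimplicial $E_\infty$-space $X$. Their bidegrees and their indeterminacy follow from one filtration estimate, which is proved by counting the dimensions of two faces of a simplex. We then check that the operations coincide with Hackney's, and that they converge to the Araki--Kudo operations on $H_*(\Tot X)$.
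\end{abstract}

\section{Introduction}

Throughout, $\cC$ is an $E_\infty$ operad and homology has coefficients in $\K=\mathbb{Z}/2$. This paper gives an elementary proof of the following result.

\begin{thm}\label{T:main}
Let $X$ be a cosimplicial $\cC$-space and let $r\geq 2$. The homology spectral sequence of $X$ carries natural homomorphisms
\begin{align*}
Q^m&\colon E^r_{-s,t}\to E^r_{-s,m+t} & m&\geq t,\\
Q^m&\colon E^r_{-s,t}\to E^w_{m-s-t,2t} & m&\in[t-s,t],
\end{align*}
where
\[
w=\begin{cases}
r & m=t-s,\\
2r-2 & t-s<m\leq t-r+2,\\
r+t-m & t-s<m \text{ and } t-r+3\leq m\leq t.
\end{cases}
\]
\end{thm}

The operations of the first family, called vertical, are induced by the Araki--Kudo operations of the spaces $X^s$, which act on $E^1$. Those of the second family, called horizontal, are induced by the Steenrod squares of the cosimplicial commutative algebra $H_*(X^\bullet)$, which act on $E^2$. The lowest operation $Q^{t-s}$ is the square.

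The theorem is due to Turner \cite{turner}. Vertical operations in Eilenberg--Moore spectral sequences had appeared in \cite{lm,bahri}. Turner follows the method of Singer \cite{singer} and May \cite{may}, in which the operations are read off from cup-$i$ products on a filtered complex. In that approach the products are assembled from the two directions of a bicomplex, with the help of ``special'' Eilenberg--Zilber maps, that is, higher homotopies chosen to satisfy extra vanishing conditions (see \cite{dold,singer,dwyer}). Hackney \cite{h1} gave a second proof, which computes the whole spectral sequence of the homotopy orbits of the square of each Bousfield--Kan universal example. He proved convergence of the operations in a separate paper \cite{h2}.

We also use cup-$i$ products, but obtain them in a single step, from one complex with the homology of a point. The key observation (Proposition~\ref{P:estimate}) is that \emph{every} element of degree $i$ of this complex gives a product which sends filtrations $a$ and $b$ to filtration
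\[
\max(a,\,b,\,a+b-i).
\]
So no choice has to be made with care. The proof of Theorem~\ref{T:main} needs no special Eilenberg--Zilber map, no diagonal on a resolution, and no universal example, and it treats the two families together. The freedom of choice also gives a short proof of convergence.

Two ideas are borrowed. Letting natural transformations of the chains on simplices act on a totalization by composition is due to Hinich and Schechtman \cite{hs}. Chataur and Cirici \cite{cc} combine that action with filtrations to obtain Steenrod operations in spectral sequences. The passage from filtered products to operations in Section~\ref{S:operations} is the method of Singer and Turner, applied to the chain-level formula of \cite{may}. We prove what we need of both.

\subsection{The Spectral Sequence}\label{S:ss}

Spaces are simplicial sets or compactly generated spaces, and $S_*$ denotes normalized chains. Write $\Delta^p_*$ for the normalized simplicial chains on the standard $p$-simplex. It has a basis of faces, the top one being $\iota_p$, and as $p$ varies these complexes form a cosimplicial chain complex $\Delta_*$.

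\begin{defn}
For a cosimplicial chain complex $Y$, let $T(Y)_n$ be the space of families $x$ of graded linear maps $\Delta^p_*\to Y^p_{*+n}$ that commute with the cosimplicial operators. The differential is $\partial x=dx+xd$. Let $F^s\subset T(Y)$ be the subcomplex of those $x$ that vanish on all faces of dimension less than $s$. In particular $F^s=T(Y)$ for $s\leq0$.
\end{defn}

By the Yoneda lemma, $x$ is determined by its components $x_p=x(\iota_p)$, and these may be arbitrary elements of degree $n+p$ of $N^pY=\bigcap_j\ker(s^j\colon Y^p\to Y^{p-1})$. Moreover $(\partial x)_p=dx_p+\sum_jd^jx_{p-1}$. Thus $T(Y)$ is the product total complex of the conormalization of $Y$, filtered by columns. The Dold--Kan splitting $Y^p=N^pY\oplus\sum_{j\geq1}\operatorname{im}d^j$ shows that $N^p$ is an exact functor, and that it agrees with the conormalization by cokernels used in \cite{h1}, where our $F^s$ is written $F^{-s}$.

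The spectral sequence of $Y$ is that of this filtered complex:
\begin{equation}\label{E:page}
\begin{aligned}
Z^r_{-s,t}&=\{x\in F^sT(Y)_{t-s} \mid \partial x\in F^{s+r}\},\\
E^r_{-s,t}&=Z^r_{-s,t}\big/\bigl(Z^r_{-s,t}\cap(F^{s+1}+\partial F^{s-r+1})\bigr).
\end{aligned}
\end{equation}
If $u+\partial y\in Z^r_{-s,t}$ with $u\in F^{s+1}$ and $y\in F^{s-r+1}$, then $\partial y\in F^s$ and $\partial u\in F^{s+r}$. So $u$ and $\partial y$ each lie in $Z^r_{-s,t}$, and the denominator is the usual group of $r$-boundaries. The homology spectral sequence of a cosimplicial space $X$ is the case $Y=S_*X$ \cite{bousfield}.

\subsection{External Operations}

Let $\pi=\{1,\sigma\}$ be the group of order two.

\begin{defn}
Let $K$ be a complex of $\K\pi$-modules with the homology of a point. A \emph{resolving sequence} in $K$ consists of elements $\omega_i\in K_i$, zero for $i<0$, such that $\partial\omega_i=(1+\sigma)\omega_{i-1}$ and $\omega_0$ represents the generator of $H_0K$.
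\end{defn}

For instance, the generators of the minimal free $\K\pi$-resolution $W$ of $\K$ form a resolving sequence. The next lemma is the usual comparison of resolutions.

\begin{lem}\label{L:resolving}
Resolving sequences exist. Any two are related by
\[
\omega_i+\omega_i'=\partial h_i+(1+\sigma)h_{i-1}
\]
for some $h_i\in K_{i+1}$, zero for $i<0$.
\end{lem}
\begin{proof}
Choose $\omega_0$. Inductively $(1+\sigma)\omega_{i-1}$ is a cycle, since $(1+\sigma)^2=0$. It is a boundary because $\sigma$ acts trivially on $H_0K$ and the other homology groups vanish, so $\omega_i$ exists. Likewise $\omega_0+\omega_0'$ is a boundary, and inductively $\omega_i+\omega_i'+(1+\sigma)h_{i-1}$ is a cycle of positive degree, so $h_i$ exists.
\end{proof}

Fix a nonnegatively graded complex $A$ of $\K\pi$-modules with the homology of a point. For a cosimplicial chain complex $Y$, put
\[
\cE(Y)=A\otimes_\pi(Y\otimes Y),
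\]
formed in each cosimplicial degree. As in \cite{h1}, we construct \emph{external} operations, from the spectral sequence of $Y$ to that of $\cE(Y)$. That paper takes $A=W$. For a cosimplicial $\cC$-space $X$ we take $A=S_*\cC(2)$. The shuffle product $\times$ of chains is natural, associative and symmetric, so the structure map $\theta\colon\cC(2)\times X\times X\to X$ induces a natural map of cosimplicial chain complexes
\begin{equation}\label{E:theta}
\theta\colon\cE(S_*X)\to S_*X,\qquad c\otimes z\otimes z'\mapsto\theta_*(c\times z\times z').
\end{equation}
This turns external operations into internal ones.

We also fix a resolving sequence $(e_j)$ in $A$. For an $n$-cycle $z$ in a single $\cC$-space, the Araki--Kudo operation is by definition $Q^m[z]=[\theta(e_{m-n}\otimes z\otimes z)]$.

\subsection{Outline}

Section~\ref{S:products} constructs the products and proves the estimate, and Section~\ref{S:operations} deduces Theorem~\ref{T:main}. The remaining sections are not needed for that proof. Section~\ref{S:identification} establishes the descriptions given after the theorem and compares our operations with Hackney's. Section~\ref{S:convergence} treats convergence.

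\section{Products and the Filtration}\label{S:products}

The products will be indexed by the elements of the complex
\[
K=T(A\otimes\Delta_*\otimes\Delta_*).
\]
Here $A$ is constant in the cosimplicial direction, and $\sigma$ acts on $A$ and exchanges the other two factors. The following lemma shows that $K$ has the homology of a point.

\begin{lem}\label{L:acyclic}
Let $M$ be a cosimplicial chain complex whose cosimplicial operators are all quasi-isomorphisms. Then $T(M)\to M^0$, $x\mapsto x_0$, is a quasi-isomorphism.
\end{lem}
\begin{proof}
The map is onto with kernel $F^1$, so we show that $F^1$ is acyclic. For $p\geq1$ we have $H_*(N^pM)=N^pH_*(M)=0$, since $N^p$ is exact and $s^0$ is injective on homology. If $x\in F^p$ is a cycle, then $x_p$ is a cycle of $N^pM$, so $x_p=dy_p$ for some $y_p\in N^pM$. Then $x+\partial y_p$ is a cycle in $F^{p+1}$. Starting at $p=1$ and repeating, we obtain an element $y=(y_p)$ of the product $F^1$ with $\partial y=x$.
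\end{proof}

\begin{defn}
For $\omega\in K$ and $x,y\in T(Y)$, let $\omega(x,y)\in T(\cE Y)$ be the composite
\[
\Delta_*\xrightarrow{\ \omega\ }A\otimes\Delta_*\otimes\Delta_*
\xrightarrow{\ 1\otimes x\otimes y\ }A\otimes Y\otimes Y\longrightarrow\cE(Y).
\]
\end{defn}

This expression is trilinear and natural in $Y$. Since $\partial$ is a derivation for composites and tensor products of maps, and the last arrow is $\sigma$-invariant,
\begin{equation}\label{E:formal}
\begin{aligned}
\partial\bigl(\omega(x,y)\bigr)&=(\partial\omega)(x,y)+\omega(\partial x,y)+\omega(x,\partial y),\\
(\sigma\omega)(x,y)&=\omega(y,x).
\end{aligned}
\end{equation}

\begin{prop}[The Estimate]\label{P:estimate}
If $\omega\in K_i$, $x\in F^a$ and $y\in F^b$, then
\[
\omega(x,y)\in F^{\max(a,\,b,\,a+b-i)}.
\]
\end{prop}
\begin{proof}
The chain $\omega(\iota_p)$ is a sum of terms $c\otimes\alpha\otimes\beta$, where $\alpha$ and $\beta$ are faces of the $p$-simplex and $|c|+|\alpha|+|\beta|=p+i$. If $\omega(x,y)_p\neq0$, then some term has $|\alpha|\geq a$ and $|\beta|\geq b$. A face has dimension at most $p$, so $p\geq a$ and $p\geq b$. Since $|c|\geq0$, we also have $p+i\geq a+b$.
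\end{proof}

Now choose any resolving sequence $(\omega_i)$ in $K$, and write $x\smile_iy=\omega_i(x,y)$. This product is zero for $i<0$, and \eqref{E:formal} gives, for every integer $i$,
\begin{equation}\label{E:cup}
\partial(x\smile_iy)=\partial x\smile_iy+x\smile_i\partial y+x\smile_{i-1}y+y\smile_{i-1}x.
\end{equation}

\section{Construction of the Operations}\label{S:operations}

In this section we use only \eqref{E:cup} and Proposition~\ref{P:estimate}. For homogeneous $x\in T(Y)$ and any integer $i$, put
\[
q_i(x)=x\smile_ix+x\smile_{i+1}\partial x .
\]
Expanding with \eqref{E:cup}, we find for $x$ and $y$ of the same degree that
\begin{align}
\partial q_i(x)&=\partial x\smile_{i+1}\partial x=q_{i+1}(\partial x),\label{E:dq}\\
q_i(x+y)+q_i(x)+q_i(y)&=\partial(x\smile_{i+1}y)+\partial x\smile_{i+1}y+y\smile_{i+1}\partial x.\label{E:sum}
\end{align}

Fix $r\geq2$, a bidegree $(-s,t)$, and $m\geq t-s$. Set
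\[
i=m-t+s,\qquad v=\max(s,\,2s-i),\qquad
w=\begin{cases}r&i=0,\\ \min(2r-2,\,r+v-s)&i>0.\end{cases}
\]
Then $r\leq w\leq2r-2$. If $m\geq t$, then $v=s$ and $w=r$. If $m\leq t$, then $v=s+t-m$ and $w$ is the number in Theorem~\ref{T:main}. In both cases the required target of $Q^m$ is $E^w_{-v,\,v-s+t+m}$. By \eqref{E:page}, a $w$-cycle of this bidegree represents zero exactly when it lies in
\[
B=F^{v+1}+\partial F^{v-w+1}\subset T(\cE Y).
\]

We record a case of the estimate that will be used several times. For $x,y\in Z^r_{-s,t}$ and any $h\in K_{i+1}$,
\begin{equation}\label{E:small}
h(\partial x,y),\ h(x,\partial y)\in F^{v+1}
\qquad\text{and}\qquad
\partial\bigl(h(x,y)\bigr)\in\partial F^{v-1}\subset B .
\end{equation}
The first holds because $\max(s+r,\,2s-i+r-1)\geq v+r-1\geq v+1$. The second holds because $\max(s,\,2s-i-1)\geq v-1$ and $w\geq2$.

\begin{thm}\label{T:external}
For every cosimplicial chain complex $Y$, the rule $Q^m[x]=[q_i(x)]$ defines a homomorphism
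\[
Q^m\colon E^r_{-s,t}(Y)\to E^w_{-v,\,v-s+t+m}(\cE Y),
\]
natural in $Y$. Moreover $q_i(x)\equiv x\smile_ix$ modulo $F^{v+1}$ for $x\in Z^r_{-s,t}$.
\end{thm}
\begin{proof}
\emph{Cycles.} Let $x\in Z^r_{-s,t}$. Then $q_i(x)$ has degree $2(t-s)+i=t-s+m$. Its first term lies in $F^v$ by the estimate, and its second lies in $F^{v+1}$ by \eqref{E:small}. By \eqref{E:dq}, its boundary has filtration at least
\[
\max(s+r,\ 2s-i+2r-1).
\]
If $v=s$, the first entry equals $v+w$. If $v=2s-i$, the second entry exceeds $v+w$. Hence $q_i(x)$ is a $w$-cycle.

\emph{Additivity.} For $x,y\in Z^r_{-s,t}$, the right side of \eqref{E:sum} lies in $B$ by \eqref{E:small}. So $x\mapsto[q_i(x)]$ is a homomorphism on $Z^r_{-s,t}$. It remains to see that it kills the two kinds of element $u$ and $\partial y$ described after \eqref{E:page}.

\emph{Higher filtration.} If $u\in Z^r_{-s,t}\cap F^{s+1}$, then $u\smile_iu$ has filtration at least $\max(s+1,\,2s-i+2)\geq v+1$. Hence $q_i(u)\in F^{v+1}\subset B$.

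\emph{Boundaries.} Let $y\in F^{s-r+1}$ with $\partial y\in F^s$. By \eqref{E:dq},
\[
q_i(\partial y)=\partial\bigl(y\smile_{i-1}y+y\smile_i\partial y\bigr),
\]
so it suffices to show that both products lie in $F^{v-w+1}$. The second has filtration at least $\max(s,\,2s-i-r+1)\geq v-r+1\geq v-w+1$. The first is zero if $i=0$. If $i>0$, it has filtration at least
\[
\max(s-r+1,\ 2s-i-2r+3)=\max(s-r+1,\ v-2r+3)=v-w+1,
\]
where the first equality uses $s-r+1\geq s-2r+3$.

Naturality holds because the $\omega_i$ do not depend on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Theorem~\ref{T:external} to $Y=S_*X$ with $A=S_*\cC(2)$, and compose with the map of spectral sequences induced by \eqref{E:theta}.
\end{proof}

\begin{rem}
The formula for $q_i$ does not involve $r$, so the operations on different pages are compatible. The need to pass from page $r$ to page $w$ comes entirely from the term $y\smile_{i-1}y$. The three cases of Theorem~\ref{T:main} correspond to this term being zero, being controlled by the bound $a+b-(i-1)$, and being controlled by the bound $\max(a,b)$, where $a=b=s-r+1$.
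\end{rem}

\section{Identification of the Operations}\label{S:identification}

We keep the notation of Section~\ref{S:operations}. We first show that the choice of $(\omega_i)$ is immaterial, and then compute with a convenient choice.

\begin{prop}\label{P:choice}
The operations do not depend on the resolving sequence $(\omega_i)$. They are preserved by any equivariant quasi-isomorphism $A\to A'$.
\end{prop}
\begin{proof}
Let $(\omega_i')$ be another resolving sequence, take $h_i$ as in Lemma~\ref{L:resolving}, and let $x\in Z^r_{-s,t}$. By \eqref{E:formal}, $(1+\sigma)h_{i-1}$ vanishes on $(x,x)$, and therefore
\[
\omega_i(x,x)+\omega_i'(x,x)=\partial\bigl(h_i(x,x)\bigr)+h_i(\partial x,x)+h_i(x,\partial x).
\]
This lies in $B$ by \eqref{E:small}. The second assertion follows, since by Lemma~\ref{L:acyclic} such a map carries a resolving sequence in $K$ to one in $T(A'\otimes\Delta_*\otimes\Delta_*)$.
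\end{proof}

Let $(\gamma_k)$ be a resolving sequence in $T(\Delta_*\otimes\Delta_*)$ that begins with the Alexander--Whitney diagonal. These are cup-$k$ coproducts in the sense of Steenrod \cite{steenrod}, and they define the Steenrod squares of a cosimplicial commutative algebra $R$ (compare \cite{dold}). Namely, if a conormalized $s$-cocycle is viewed as a cosimplicial map $u\colon\Delta^\bullet_s\to R$, then $Sq^{s-k}[u]$ is represented by the image of $(u\otimes u)\gamma_k(\iota_{2s-k})$ under multiplication. The classical identity $Sq^0=\mathrm{id}$ on $H^s(\Delta^s/\partial\Delta^s)$ says that $\gamma_s(\iota_s)=\iota_s\otimes\iota_s$.

Take $\omega_i=\sum_{j+k=i}e_j\otimes\sigma^j\gamma_k$. This is a resolving sequence in $K$, because $\omega_0(\iota_0)=e_0\otimes\iota_0\otimes\iota_0$ and
\[
\partial\omega_i=\sum_{j+k=i-1}\Bigl((1+\sigma)e_j\otimes\sigma^{j+1}\gamma_k+e_j\otimes(\sigma^j+\sigma^{j+1})\gamma_k\Bigr)=(1+\sigma)\omega_{i-1}.
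\]

\begin{prop}\label{P:leading}
Let $x\in Z^r_{-s,t}(Y)$, and let $\bar x$ agree with $x$ on faces of dimension $s$ and vanish on the others. For this choice of $(\omega_i)$, the leading component of $q_i(x)$ is
\[
q_i(x)_v=\begin{cases}
e_{m-t}\otimes x_s\otimes x_s & m\geq t,\\
e_0\otimes(\bar x\otimes\bar x)\gamma_i(\iota_{2s-i}) & m\leq t.
\end{cases}
\]
\end{prop}
\begin{proof}
We have $q_i(x)_v=(x\smile_ix)_v$. The summand $e_j\otimes\sigma^j\gamma_k(\iota_v)$ involves pairs of faces of total dimension $v+k$, and a pair contributes only if both faces have dimension at least $s$. If $v=s$, both faces must be $\iota_s$, so $k=s$ and $j=i-s=m-t$. If $v=2s-i$, we need $k\geq i$, so $k=i$, $j=0$, and both faces have dimension exactly $s$.
\end{proof}

For a cosimplicial $\cC$-space, apply $\theta$ to these formulas. The first says that the vertical $Q^m$ is induced by the Araki--Kudo operation $Q^m$ on $H_t(X^s)$. The second says that the horizontal $Q^m$ is induced by $Sq^{t-m}$ on the cohomology of $H_*(X^\bullet)$. Finally, $\theta(x\smile_0y)$ is the Alexander--Whitney product, which defines the multiplication in the spectral sequence, so $Q^{t-s}[x]=[x]^2$.

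\begin{ex}\label{X:nonzero}
None of the external operations is identically zero on $E^2$. Take $A=W$. Let $L$ be a simplicial set modelling $(\mathbb{R}P^\infty)^s$, let $R^p$ be the algebra of functions $L_p\to\K$, and let $Y$ be $R$ placed in chain degree $t$. A normalized cocycle representing the product $u_1\cdots u_s$ of the generators of $H^*(L)$ gives a cycle $y\in F^sT(Y)_{t-s}$.

Multiplication maps $\cE(Y)$ to $(W/\pi)\otimes R$, shifted by $2t$, whose $E^2$ page is $(W/\pi)\otimes H^*(L)$. By Proposition~\ref{P:leading} and the identity $f^2=f$ in $R$, the image of $Q^m[y]$ is $e_{m-t}\otimes u_1\cdots u_s$ for $m\geq t$, and $e_0\otimes Sq^{t-m}(u_1\cdots u_s)$ for $t-s\leq m\leq t$. These classes are nonzero, since the total square $\prod_j(u_j+u_j^2)$ is nonzero in each degree from $s$ to $2s$.
\end{ex}

The example identifies our operations with those of \cite{h1}, whose definition we recall for this comparison only. There $A=W$, and there is a cosimplicial chain complex $D=D_{rst}$ with an $r$-cycle $\imath$, such that each $y\in Z^r_{-s,t}(Y)$ gives a map $D\to Y$ sending $[\imath]$ to $[y]$. Hackney computes that $E^2(\cE D)=E^r(\cE D)=\K$ in the bidegree of $Q^m[\imath]$, and defines his operation on $[y]$ as the class in $E^w(\cE Y)$ of the image of the generator. Naturality, applied to the cycle of Example~\ref{X:nonzero}, shows that $q_i(\imath)$ is nonzero in $E^2(\cE D)$, so it represents that generator. By naturality again, the two definitions agree for all $Y$.

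\section{Convergence}\label{S:convergence}

Let $X$ be a cosimplicial $\cC$-space. The space $\Tot X$ of cosimplicial maps $\Delta^\bullet\to X$ is a $\cC$-space under the pointwise action. The evaluation maps $\mathrm{ev}\colon\Delta^p\times\Tot X\to X^p$ give Bousfield's comparison map \cite{bousfield}
\[
\varphi\colon S_*(\Tot X)\to T(S_*X),\qquad \varphi(z)(\tau)=\mathrm{ev}_*(\tau\times z).
\]
A class $\zeta\in H_*(\Tot X)$ has filtration at least $s$, and is \emph{detected} by $[x]$, if $\varphi_*\zeta$ is represented by a cycle $x\in F^s$. The following is the convergence theorem of \cite{h2}, first stated in \cite{turner}. We obtain it by comparing two resolving sequences.

\begin{thm}
Let $m\geq t-s$. If $\zeta\in H_{t-s}(\Tot X)$ has filtration at least $s$ and is detected by $[x]$, then $Q^m\zeta$ has filtration at least $v$ and is detected by $Q^m[x]$.
\end{thm}
\begin{proof}
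Let $P$ be the cosimplicial space $\cC(2)\times\Delta^\bullet\times\Delta^\bullet$, with $\sigma$ acting on $\cC(2)$ and exchanging the simplices. By Lemma~\ref{L:acyclic}, $T(S_*P)$ has the homology of a point. It contains two resolving sequences: the image $(\eta_i)$ of $(\omega_i)$ under the shuffle product, and the sequence $\eta_i'(\tau)=e_i\times\mathrm{diag}_*(\tau)$.

Represent $\zeta$ by a cycle $z$, and consider the cosimplicial map
\[
g\colon P\times\Tot X\times\Tot X\to X,\qquad g(c,a,a',f,f')=\theta\bigl(c,f(a),f'(a')\bigr).
\]
Define $G\colon T(S_*P)\to T(S_*X)$ by $G(\eta)(\tau)=g_*(\eta(\tau)\times z\times z)$. Then $G$ commutes with $\partial$, because $z$ is a cycle. Also $G\sigma=G$, because $g(\sigma c,a',a,f,f')=g(c,a,a',f',f)$ and $z\times z$ is symmetric. Applying $G$ to the relation in Lemma~\ref{L:resolving} shows that $G(\eta_i)+G(\eta_i')$ is a boundary.

By naturality, associativity and symmetry of the shuffle product,
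\[
G(\eta_i)=\theta(\varphi z\smile_i\varphi z)=\theta\,q_i(\varphi z),
\qquad
G(\eta_i')=\varphi\,\theta(e_i\otimes z\otimes z),
\]
where the second formula uses that the action on $\Tot X$ is pointwise. So $\theta\,q_i(\varphi z)$ represents $\varphi_*Q^m\zeta$. By \eqref{E:dq} and \eqref{E:sum}, $q_i$ takes homologous cycles to homologous cycles. Hence the cycle $\theta\,q_i(x)\in F^v$ also represents $\varphi_*Q^m\zeta$.
\end{proof}

\end{document}
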